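# A min–max theorem and a linear-time algorithm for the bandwidth of interval caterpillars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hung, Sysło, Weaver and West proved that the bandwidth of a block caterpillar equals its local density. We extend this to a class that contains all block caterpillars, all caterpillars with hairs of length at most two, and all connected interval graphs. On this class bandwidth equals a refinement of local density, which coincides with local density on block graphs. A layout of prescribed bandwidth can be found in linear time. Two slight enlargements of the class are shown to be NP-complete.

## 1. Known and new results

Graphs are connected and have at least two vertices. An *m-layout* of G is an injection f: V(G) → ℤ under which every edge has length at most m. The *bandwidth* B(G) is the least such m. It is at least the *local density*

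$$\beta(G)=\max_{F\subseteq G}\left\lceil\frac{|V(F)|-1}{\operatorname{diam}F}\right\rceil .$$

### Previous results

* Assmann, Peck, Sysło and Zak [1] proved B = β for *2-caterpillars*, the trees obtained from a path by attaching paths of length at most 2.
* A *block graph* is a graph whose blocks are complete. It is a *block caterpillar* if deleting its leaves gives a chain of blocks. Hung, Sysło, Weaver and West [8, Theorem 3] proved B = β for block caterpillars. They construct an m-layout in linear time for any given m ≥ β.
* Bandwidth is polynomial on interval graphs (Muradyan [11], Kleitman and Vohra [9]). Given an interval model and m, Sprague's algorithm [12] finds an m-layout, if one exists, in O(n log n) time.

These three classes are pairwise incomparable. I know of no earlier exact polynomial algorithm for graphs that combine their features. See [3] for a recent account of the tractable classes.

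### The class

Let H be an interval graph. A *link* of H is a complete block containing two cut vertices. A *base* is a vertex lying in two links of size 2.

An **interval caterpillar** is a graph obtained from an interval graph H by attaching *extra leaves* as follows.

* **(L)** Any non-cut vertex of a link may receive any number of leaves.
* **(T)** For each base v and each block K containing v that is not a link, one vertex of K − v may receive one leaf.

Interval graphs belong to the class trivially.

For a block caterpillar, let H consist of the chain of blocks and all leaves at its cut vertices. Add to H the leaves at one further vertex at each end of the chain, choosing vertices that have leaves whenever possible. The remaining leaves obey (L).

For a 2-caterpillar, take the central path as long as possible and let H omit the tips of the hairs of length 2. The tips obey (T).

### The bound

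A *clique walk* from u to w is a sequence of cliques K₀,…,Kₑ (e ≥ 0) with u ∈ K₀, w ∈ Kₑ and consecutive cliques intersecting. Its *m-length* is

$$m+\sum_{i=1}^{e}\bigl(m+1-|K_{i-1}\cap K_i|\bigr).$$

Call an integer m ≥ 1 *admissible* if the following holds. Whenever every two vertices of a nonempty set X, equal or not, are joined by a clique walk of m-length at most L, we have |X| ≤ L+1. Let β\*(G) be the least admissible m.

**Theorem 1.** Every interval caterpillar G satisfies B(G) = β\*(G). If G is also a block graph, then B(G) = β(G).

**Theorem 2.** Suppose an n-vertex interval caterpillar is given by an interval model of H with sorted endpoints, together with the neighbour of each extra leaf. Given m, one can find an m-layout or determine that none exists in O(n) time on a word RAM. Hence an optimal layout can be found in O(n log n) time. If only the graph is given, the problem is solvable in polynomial time.

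**Theorem 3.** Bandwidth is NP-complete for

* (a) graphs that become unit interval graphs when their leaves are deleted;
* (b) graphs obtained from a block caterpillar by attaching pendant triangles to vertices of one block.

The second sentence of Theorem 1 strictly contains the equalities of [1] and [8]. Outside block graphs the refinement is necessary: three triangles sharing an edge have β = 2 and β\* = B = 3.

For interval graphs alone, an equivalent obstruction may be implicit in the earlier algorithms, and I claim no priority for the formula in that case. Theorem 2 removes the logarithm from Sprague's bound when the endpoints are sorted.

Theorem 3 shows that in (L) one cannot replace the two cut vertices by separators of size two, or the leaves by triangles. Known results restrict (T) in the same way. Bandwidth becomes NP-complete if one allows hairs of length 3 [10], arbitrarily many leaves on one block [8], or a large link at a base [8].

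## 2. The lower bound

**Lemma 1.** If G has an m-layout, then m is admissible. If m is admissible, then β(G) ≤ m. In a block graph, every m ≥ β(G) is admissible.

*Proof.* In an m-layout, each clique Kᵢ lies in an interval of m+1 positions. Consecutive intervals share at least |Kᵢ₋₁ ∩ Kᵢ| positions. So the distance between the ends of a clique walk is at most its m-length, which proves the first claim.

A path with e ≥ 1 edges is a clique walk of m-length em. This gives the second claim.

Now let G be a block graph with β(G) ≤ m. Cliques have at most m+1 vertices, so all terms in an m-length are nonnegative. In a clique walk from u to w, replace each clique by a block containing it and delete immediate repetitions. This does not increase the m-length. Consecutive blocks now share exactly one vertex, so the m-length is at least m·dist(u,w).

Thus a set X as in the definition has pairwise distances at most L/m. An interior vertex y of a shortest u–w path separates u from w. Hence dist(y,c) ≤ max{dist(u,c), dist(w,c)} for every vertex c. We can therefore close X under shortest paths without increasing its largest distance. The result induces a subgraph of diameter at most L/m, so |X| − 1 ≤ L. ∎

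To prove Theorem 1 it remains to construct an m-layout for admissible m. For such m, all cliques have size at most m+1 and all degrees are at most 2m, since β ≤ m.

## 3. Interval graphs

The maximal cliques of an interval graph H can be ordered C₁,…,Cₖ so that each vertex u lies in exactly the Cᵢ with l(u) ≤ i ≤ r(u) [6]. Assume |Cᵢ| ≤ m+1 for all i.

A *step* is a pair p < q with C_p ∩ C_q ≠ ∅. Its cost is m+1−|C_p ∩ C_q|, which lies in [0,m]. For p ≤ q, let d(p,q) be the least total cost of a sequence of steps from p to q, with d(p,p) = 0. Truncating such a sequence gives

$$d(p',q')\le d(p,q)\qquad(p\le p'\le q'\le q).\tag{1}$$

Put N(p,q) = |C_p ∪ … ∪ C_q|.

**Lemma 2.** If N(p,q) ≤ m+1+d(p,q) for all p ≤ q, then H has an m-layout f such that f(u) < f(w) whenever r(u) < l(w).

*Proof.* Define

$$h(p)=1+|\{u:r(u)<p\}|,\qquad A(q)=|\{u:l(u)\le q\}|,\qquad s_q=\min_{p\le q}\bigl(h(p)+d(p,q)\bigr).$$

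The sequence s is nondecreasing, by (1) and the monotonicity of h. Since N(p,q) = A(q) − h(p) + 1, the hypothesis says that s_q + m ≥ A(q) for all q. Also s_p ≤ h(p).

Give u the window [s_{r(u)}, s_{l(u)}+m]. The windows of the vertices of Cᵢ lie in [sᵢ, sᵢ+m]. So any injection placing each vertex in its window is an m-layout.

Let Y be a nonempty set of vertices, and put p = min_Y r and q = max_Y l. We claim that

$$|Y|\le s_q+m-s_p+1.$$

If p ≤ q, this follows from |Y| ≤ N(p,q) = A(q) − h(p) + 1. If q < p, then Y ⊆ C_q ∩ C_p, so s_p ≤ s_q + m+1−|Y|.

Hence all windows are nonempty, and no integer interval contains more windows than positions. By Hall's theorem the required injection exists.

Glover's rule [7] finds one: scan the positions from left to right, always placing an available vertex whose window ends first. We implement it by choosing an available vertex with smallest l. If r(u) < l(w), then u becomes available no later than w and has higher priority. Thus f(u) < f(w). ∎

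## 4. Reduction to an interval graph

Let G be an interval caterpillar built from H, and let m be admissible. We temporarily move the extra leaves to cut vertices, so that Lemma 2 applies.

### Zones

A link is a maximal clique Cᵢ that meets every other maximal clique in at most one vertex. One of its two cut vertices lies in Cᵢ₋₁ and the other in Cᵢ₊₁. Hence 1 < i < k and Cᵢ₋₁ ∩ Cᵢ₊₁ = ∅. No step jumps over i, and steps into or out of i cost m. Thus, for a link Cᵢ and p < i < q,

$$d(p,q)=d(p,i)+d(i,q),\qquad d(p,i)\ge m,\qquad d(i,q)\ge m.\tag{2}$$

The two links at a base v are therefore C_{l(v)} and C_{r(v)}. The cliques strictly between them make up the other blocks at v. Each of these blocks, with v deleted, is called a *branch*. Every branch vertex is adjacent to v.

The neighbour of an extra leaf is its *root*. A *zone* is an index interval Z = [α,γ] of one of two kinds:

* a *link zone* [i,i], where Cᵢ is a link containing a root;
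* a *base zone* [l(v),r(v)], where v is a base with a root in one of its branches.

Each extra leaf belongs to one zone. Let w_Z be the number belonging to Z.

The zones are linearly ordered, with both endpoints strictly increasing. Two zones can meet only if both are base zones, and then only in an endpoint. In a base zone,

$$d(\alpha,j)=m\quad(\alpha<j\le\gamma),\qquad d(j,\gamma)=m\quad(\alpha\le j<\gamma).\tag{3}$$

**Lemma 3.** For all p ≤ q,

$$N(p,q)+\sum_{Z=[\alpha,\gamma]:\ p<\alpha,\ \gamma<q}w_Z\ \le\ m+1+d(p,q).$$

*Proof.* Let X be the set counted on the left. For u ∈ X ∩ V(H), choose i(u) ∈ [p,q] with u ∈ C_{i(u)}, and put ε(u) = 0. For an extra leaf u ∈ X, let C_{i(u)} contain its root, and put ε(u) = m.

By (1), and by (2) applied at the ends of the zone of an extra leaf,

$$d(p,j)\ge\varepsilon(u)+d(i(u),j)\quad(j\ge i(u)),\qquad d(j,q)\ge d(j,i(u))+\varepsilon(u)\quad(j\le i(u)).$$

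Suppose i(u) ≤ i(w). Then u and w are joined by a clique walk of m-length

$$m+\varepsilon(u)+d(i(u),i(w))+\varepsilon(w)\le m+d(p,i(w))+\varepsilon(w)\le m+d(p,q).$$

Now apply admissibility. ∎

### Distributing the leaves

We will put gⱼ leaves between Cⱼ and Cⱼ₊₁. Define the *excess*

$$E(p,q)=N(p,q)+\sum_{p\le j<q}g_j-(m+1)-d(p,q).$$

Start with g = 0 and process the zones from left to right. For Z = [α,γ], choose the largest σ ∈ {0,…,w_Z} such that adding σ to g_{α−1} leaves

$$E(p,\alpha)\le0\quad\text{and}\quad E(p,\gamma)\le0\qquad\text{for all }p<\alpha.$$

Take σ = 0 if there is no such value. Add σ to g_{α−1} and w_Z − σ to g_γ.

**Lemma 4.** At the end, E(p,q) ≤ 0 for all p ≤ q.

*Proof.* We use two facts that hold for every g ≥ 0. First, for a link Cᵢ with p ≤ i ≤ q, (2) gives

$$E(p,q)=E(p,i)+E(i,q)+(m+1-|C_i|).\tag{4}$$

Second, if j is strictly inside a zone [α,γ], then (2) and (3) give

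$$E(p,j)\le E(p,\gamma)\quad(p<\alpha),\qquad E(j,q)\le E(\alpha,q)\quad(q>\gamma).\tag{5}$$

Suppose E(p,q) > 0. Choose q minimal, and then p minimal. By Lemma 3, some zone not strictly inside [p,q] contributes to Σ_{p≤j<q} gⱼ. Such a zone satisfies one of the following:

1. p < α ≤ q ≤ γ and σ > 0;
2. α ≤ p ≤ γ < q and σ < w_Z.

If there is a zone of type 1, take the last one. Just after it was processed we had E(p,q) ≤ 0, by the rule and (5). Later zones contribute nothing to E(p,q), a contradiction.

So there is a zone of type 2. By maximality of σ, and since g only increases, there are p′ < α and q′ ∈ {α,γ} with E(p′,q′) ≥ 0. By (5) and the minimality of p, we have p ∈ {α,γ}. We claim that

$$E(p',q)\ge E(p',q')+E(p,q).\tag{6}$$

If q′ = p, this follows from (4).

If p = α < γ = q′, two applications of (4) give

$$E(p',q)=E(p',\gamma)+E(\alpha,q)-E(\alpha,\gamma).$$

Here E(α,γ) ≤ 0 by the minimality of q.

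If q′ = α < γ = p, then |C_α| = |C_γ| = 2, and (4) gives

$$E(p',q)=E(p',\alpha)+E(\gamma,q)+E(\alpha,\gamma)+2(m-1).$$

Here E(α,γ) ≥ 3 − (m+1) − m = 2 − 2m.

This proves (6). Hence E(p′,q) > 0, contradicting the minimality of p. ∎

If gⱼ > 0, then Cⱼ ∩ Cⱼ₊₁ is a single vertex. Attach gⱼ new leaves to it, for every such j. The result H′ is an interval graph, with the new two-vertex cliques inserted in gap j, between Cⱼ and Cⱼ₊₁.

The graph H′ satisfies the hypothesis of Lemma 2. Indeed, a step into or out of a new clique costs m, and its other end contains the attachment vertex. So intermediate stops at new cliques can be skipped, and d is unchanged between old cliques. Lemma 4 therefore covers pairs of old cliques.

Now take a range of at least two cliques that starts or ends at a new clique. Extend it to the nearest old clique on that side. This does not increase d or decrease N, so the hypothesis holds for this range too. A single new clique is trivial.

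### An ordered layout

For a zone Z = [α,γ] we use the following terms.

* Its *gates* are the vertex x of C_{α−1} ∩ C_α and the vertex z of C_γ ∩ C_{γ+1}.
* Its *frame* consists of the gates and, for a base zone, the base v.
* Its *core* is the rest of C_α ∪ … ∪ C_γ. The core contains the roots of Z, so it is nonempty.
* W_Z is the core together with the extra leaves of Z.
* Its *left side* consists of the vertices of H with r < α and the extra leaves of earlier zones. The *right side* is defined symmetrically.

The two sides, the frame and W_Z partition V(G). For every other zone Z′, the set W_{Z′} lies in one side of Z.

Say that a new leaf of H′ is *owned* by the zone that created it. A leaf owned by [α,γ] lies in a gap j ∈ [α−1,γ]. Both ends of these ranges increase with the zone. So if two new leaves appear along the clique order in the opposite order to their owners, we may exchange the owners and keep this property. We may thus assume that the owners appear in order.

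Identify the leaves owned by Z with the extra leaves of Z. In the clique order of H′, every vertex on the left side of Z ends before every vertex of W_Z begins. The symmetric statement holds on the right.

Apply Lemma 2 to H′ and close up unused positions. We obtain a bijection f from V(G) onto an integer interval such that:

* **(A)** every edge of H has length at most m;
* **(B)** for each zone Z, its left side precedes W_Z and its right side follows W_Z.

## 5. Restoring the extra leaves

Let I be the smallest integer interval containing f(W_Z). By (B), it contains only vertices of W_Z and of the frame. The intervals of different zones are disjoint.

We permute the vertices inside I so that (A) holds afterwards and each extra leaf of Z is within m of its root. Such a permutation preserves (B) for the other zones and does not move their roots or extra leaves. Treating the zones one at a time therefore proves Theorem 1.

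### Preparation

For a link zone, let J be an interval of m+1 positions containing the link. For a base zone, let J = [f(v)−m, f(v)+m]. In both cases J contains the frame and the core.

Call the positions of I∖J *far*. Suppose a of them lie to the left of J and a′ to the right. They are occupied by extra leaves, so a + a′ ≤ w_Z.

The gate x has a neighbour in C_{α−1}∖C_α, and this neighbour precedes I. Similarly z has a neighbour following I. Hence

$$\min I>f(x)-m,\qquad \max I<f(z)+m,\qquad\text{and so}\quad a,a'\le m-1.\tag{7}$$

Remove W_Z from the layout. If x lies in I, move it to min(I∩J). If z lies in I, move it to max(I∩J). Edges from the gates to the sides do not get longer. The gates stay in J, so edges within the frame still have length at most m.

Call the vacant positions of I∩J *near*. They form an interval, apart from the position of the base. We will put extra leaves in the far positions and the rest of W_Z in the near positions. All edges between core and frame then have length at most m.

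### Link zones

This case follows the idea of [8, Lemma 3]. Translate so that J = [0,m]. Every edge inside J has length at most m, so only the far leaves matter.

Let y₁,…,yₜ be the roots. List the leaves of y₁, then those of y₂, and so on. Put the first a leaves, in order, in the far positions on the left. Put the last a′, in order, in those on the right.

If yⱼ has far leaves only on the left, put it in the j-th near position, which is at most j. Its leaves have positions at least −a+j−1 ≥ j−m, as required. Treat roots with far leaves only on the right symmetrically.

At most one root yᵢ has far leaves on both sides. If it exists, the remaining near positions form a nonempty interval [P,P′] with P ≤ i and P′ ≥ m−1−(t−i). The extreme positions λ < μ of its leaves satisfy

$$\lambda\ge i-m\ge P-m,\qquad \mu\le 2m-1-(t-i)\le P'+m.$$

Every position in [λ,μ] will hold yᵢ or a neighbour of yᵢ, so μ−λ ≤ 2m. Thus [μ−m, λ+m] is nonempty and meets [P,P′]. Put yᵢ in the intersection.

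Fill the remaining near positions arbitrarily.

### Base zones

Translate so that f(v) = 0. Let b and b′ be the numbers of negative and positive near positions. If m ∈ I, then by (7) the gate z occupies one of the positions 1,…,m. If m ∉ I, then m is not near. Together with the symmetric argument, this gives

$$b,b'\le m-1.\tag{8}$$

Consider two adjacent vertices of a branch before W_Z was removed. At most m−2 branch vertices lay between them, because either v lay between them or both lay on the same side of v in J. Consequently:

> **(R)** If a branch is placed on consecutive near positions in its old order or in the reverse order, its edges have length at most m.

Each branch carries at most one extra leaf. Among the branches carrying one, designate a as *left* and a′ others as *right*. Their leaves will take the far positions on the corresponding side. All other branches are *neutral*. A *unit* is a left branch, a right branch, or a neutral branch together with its leaf, if it has one.

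It suffices to fill the near positions with the units so that:

* edges inside units have length at most m;
* left roots have negative positions and right roots have positive positions.

Indeed, the i-th closest left root to 0 then lies in [−m,−i], and its leaf can take position −m−i. The right side is symmetric.

A unit with at most m vertices may occupy consecutive near positions in any order.

**Case 1: some unit U has more than m vertices.** By (8), U is unique. Place the units consecutively in this order: the other left units, U, the other neutral units, the other right units. By (8), U covers both −1 and 1. So the other left and right roots have the correct signs.

Arrange the branch of U as in (R). If it has no root, we are done. Otherwise, since it has at most 2m−2 vertices, its root is among the first m−1 vertices from one end.

If U is neutral, put its leaf at that end. The distance to the root is at most m.

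If U is left, put that end first. If the root now has a positive position, move it to −1 and shift each branch vertex it passes to the next near position. Edges at the root have length at most m by (8). So do edges among the first m−1 vertices of the branch. No other edge gets longer. The case of a right unit is symmetric.

**Case 2: all units have at most m vertices.** Place the left, neutral and right units consecutively in this order. We are done unless the left units extend beyond 0 or the right units begin before 0. These cannot both happen.

By symmetry, suppose the left units have b+e vertices, where 1 ≤ e ≤ m−1. Then a > 0 and I contains [−m,1], so b = m−1 ≥ a. We rearrange only the left units.

Number them so that their sizes satisfy q₁ ≥ … ≥ q_a. Since Σ(qᵢ−1) = b+e−a ≥ e, there is a least j with Σ_{i≤j}(qᵢ−1) ≥ e. Note that qⱼ ≥ 2. Arrange the units as follows.

* For i < j, put the root of unit i at −i.
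* Fill the positions e, e−1, …, 1 with the non-root vertices of units 1,…,j, in this order, until these positions run out.
* Put the rest of unit j, including its root, at −j, −j−1, ….
* Place the later units consecutively further left.

All left roots now have negative positions. For i < j, unit i lies in [−i, e−i+1], so its edges have length at most e+1 ≤ m.

The extreme positions of unit j differ by qⱼ+j−1. For j = 1 this is at most m. For j ≥ 2, minimality of j gives

$$e-1\ge\sum_{i<j}(q_i-1)\ge(q_j-1)+(j-2),$$

so qⱼ+j−1 ≤ e+1 ≤ m.

This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

We use two results of Gabow and Tarjan [4]. On a word RAM, union–find on intervals of consecutive integers takes linear total time. So does the off-line minimum problem, a given sequence of insertions and extract-minimum operations on the keys 1,…,n.

We may assume m < n. The indices l and r, the clique sizes, the degrees and the zones are obtained by linear scans of the model.

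**Lemma 5.** Put t₁ = ∞ and

$$t_q=\min_{p<q}\bigl(h(p)+d(p,q)\bigr),\qquad s_q=\min\{h(q),t_q\}.$$

For any integer sequence h, all these values can be computed in O(n) time, even if h(q) is supplied only after t_q has been reported.

*Proof.* We first describe an array supporting four operations in constant amortized time: append an entry, add 1 to a suffix, add a constant to all entries, and report the minimum.

Call an entry a *record* if it is strictly smaller than all earlier entries. Store the records, their successive differences and the value of the last one. A non-record never becomes a record. A suffix increment lowers at most one difference by 1, and if that difference reaches 0, one record is deleted. The first record in a suffix is found by interval union–find.

Let π(q) = min{l(u) : u ∈ C_q}. Then

$$t_q=m+1+\min_{\pi(q)\le p<q}\bigl(s_p-|C_p\cap C_q|\bigr).$$

Put p₀ = 1 and pᵢ₊₁ = max{r(u) : u ∈ C_{pᵢ}}, stopping at k. We process the indices in phases (pᵢ, pᵢ₊₁]. For q in this phase, π(q) ≤ pᵢ, and π(q) > pᵢ₋₁ if i ≥ 1. We split the minimum into two parts.

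*The part p ≤ pᵢ.* These s_p are known at the start of the phase. Run through the phase with q decreasing, keeping the entries for p = pᵢ, pᵢ−1, …, π(q) in this order. On reaching q, each vertex with r = q subtracts 1 from a prefix of the existing entries. This is a suffix increment combined with a global shift. Then append the newly needed entries. For these, C_p ∩ C_q consists of the vertices with r = q and l ≤ p, so their values are found by counting.

*The part p > pᵢ.* Run through the phase with q increasing. On reaching q > pᵢ+1, append s_{q−1} − |C_{q−1}|. Then, for each u with r(u) = q−1, add 1 to the entries with p ≥ l(u).

Each index takes part in at most two phases, and each vertex causes a bounded number of operations. ∎

To run the greedy rule of Section 4, take h and A from Lemma 2 and put

$$h_g(p)=h(p)+\sum_{j<p}g_j,\qquad A_g(q)=A(q)+\sum_{j<q}g_j.$$

The value h_g(p) is final once all zones with α ≤ p have been processed. So Lemma 5 applies to h_g. When Z = [α,γ] is processed, for q ∈ {α,γ} we have

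$$\max_{p<\alpha}E(p,q)=A_g(q)-m-t_\alpha-d(\alpha,q).$$

Here d(α,q) is 0 or m, and A_g(q) is available from running sums. Hence σ is found in constant time.

Next apply Lemma 5 to H′ to obtain the sequence s of Lemma 2. Check that s_q + m ≥ A(q) throughout H′. At the outset, also check that G has clique sizes at most m+1 and degrees at most 2m. If any check fails, then m is not admissible, so B(G) > m.

Otherwise the constructions of Lemma 2 and Section 5 are valid. Glover's rule is an off-line minimum problem on O(n) positions. Section 5 takes O(|W_Z|) time per zone, using counting sort for the unit sizes. The total time is O(n), and binary search on m gives an optimal layout.

Finally, suppose only G is given and it is not an interval graph. Take any valid description, and let y ∈ C₁∖C₂ and y′ ∈ Cₖ∖Cₖ₋₁. The neighbour of each leaf of H separates y from y′, whereas no root does. So the extra leaves are exactly the leaves of G whose neighbours do not separate y from y′. We can try all pairs y, y′. For each, test whether the resulting H is an interval graph [2] and whether (L) and (T) hold. ∎

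## 7. Proof of Theorem 3

We use the reflector method of Monien [10] and of [8], with two new gadgets.

In an m-layout, a clique Q of size m+1 occupies consecutive positions, and no edge jumps over it. The same holds for the closed neighbourhood of a vertex of degree 2m.

### The gadgets

Let m ≥ 6 be even. Each gadget consists of a clique Q of size m+1 and 2m further vertices, each with a neighbour in Q. Two of these are terminals a and b. In every m-layout of a gadget, the 2m vertices fill the m positions on each side of Q. We verify two properties:

1. In every m-layout, a and b lie on the same side of Q.
2. Some m-layout has a and b among its first m positions.

**Gadget (a).** Choose disjoint pairs S, S′ and two more vertices y, y′ in Q. Join a to S and b to S′. Give y exactly m leaves and y′ exactly m−2 leaves.

The first and last vertices of a layout can each have only one neighbour in Q. So they are leaves, and y and y′ are the two ends of Q. The leaves of y then fill one side, which proves property 1. For property 2, use the order: leaves of y′, a, b, y′, S, S′, the rest of Q − y, y, leaves of y.

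**Gadget (b).** Join a and b to two different vertices of Q. Attach a pendant triangle to each of the other m−1 vertices.

The two outer vertices of a triangle lie on the same side of Q. Since m is even, property 1 follows. For property 2, put m/2−1 outer pairs followed by a and b on the left, and m/2 pairs on the right. Order Q in the same way as the attachments.

### The reduction

Bin Packing is strongly NP-complete [5]. Take an instance with positive item sizes t₁,…,t_ν and κ bins of capacity D. By scaling, assume that D and all tᵢ are multiples of 10.

Put R = κ(D+3)+2. Choose the least p > (D+5)(νR+1) for which m = p+νR+1 is even. Then

$$4p>3m,\qquad (D+5)m<(D+6)p.$$

Extend either gadget as follows.

* Add a path u₀,…,u_R with u_R = a. Its *walls* are wⱼ = u_{j(D+3)} for 0 ≤ j ≤ κ. Give w₀ exactly 2m−1 leaves and every other wall 2p leaves.
* For item i, add a path of tᵢ vertices, each with p−1 leaves.
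* Join the end of each item path to the start of the next by a *connector*, a path with R new vertices. Join the last item path to b in the same way.

The graph has polynomial size and belongs to class (a) or (b), according to the gadget.

**A packing gives a layout.** Write positions as im+c, with *row* i and *column* c ∈ {0,…,m−1}. Start the gadget at position Rm, with a and b in row R. Put uᵢ in row i, in the column of a.

Reserve R other columns for each connector, giving the column of b to the last one. Call the remaining p columns *heavy*.

The leaves of w₀ fill the free positions within distance m of it. The leaves of each other wall take the 2p heavy positions within distance m of it.

The items of bin j use the heavy positions of the D rows (j−1)(D+3)+2, …, j(D+3)−2. Each item path runs along one column, and each of its vertices has its leaves in its own row.

A connector starts in the row of its first neighbour and leaves its surplus vertices there, in its reserved columns. It then follows one of its columns to the row of its other neighbour. The last connector ends in row R−1, in the column of b. All edges have length at most m.

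**A layout gives a packing.** By property 1, all items lie on the same side of Q as w₀. Deleting the closed neighbourhood of w₀ leaves a connected graph, so all items also lie on the same side of w₀ as Q. Thus they lie between w₀ and Q.

No edge of an item path passes over a wall. Otherwise its ends, the wall and their leaves would put at least 4p+1 vertices into at most 3m+1 positions.

Let u\* be a neighbour of a in Q. Each item path therefore lies between two consecutive terms of the sequence w₀,…,w_κ,u\*.

An item path between w_κ and u\* would, with its leaves, need at least 10p positions out of at most 5m+1. This is impossible.

The items between wⱼ₋₁ and wⱼ occupy, with their leaves, at most (D+5)m+1 ≤ (D+6)p positions. Their sizes therefore sum to at most D+6, and hence to at most D by divisibility. This gives a packing.

Membership in NP is clear. ∎
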